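\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Absence of a Mass Gap in the Gravitational Collapse of Perfect Fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spherical collapse of a finite mass of perfect fluid with $k\rho\le p\le\rho$, $k>0$, is analysed without assuming self-similarity. Shocks and a singular centre are allowed. It is proved that the mass inside a fixed radius at advanced time $T$ differs from the final black hole mass (zero if none forms) by at most a constant times $T^{-k/45}$, uniformly in the solution. The black hole mass is therefore continuous along every family of solutions that is continuous at finite times, and black hole formation always starts with zero mass. For dust this fails, even when the threshold solution has a self-similar interior.
\end{abstract}

\maketitle

\section{Introduction}

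Since the work of Choptuik \cite{Ch93}, two kinds of behaviour have been seen at the threshold $P=P^*$ of black hole formation in families of spherical solutions \cite{GHM}. In Type I collapse the matter lingers near a static or periodic state, for a time that diverges as $P\to P^*$, and the black hole mass $M_{BH}$ jumps to a finite value. In Type II collapse $M_{BH}$ rises continuously from zero, and the threshold solution is self-similar.

Villas da Rocha, Wang and Santos \cite{RWS}, continuing \cite{WRS}, asked whether self-similarity alone decides between zero mass and a mass gap. For a fluid with $p=k\rho$, $0\le k\le1$, they joined two classes of Friedmann solutions to a Vaidya exterior across a thin shell. The self-similar class gave arbitrarily small black holes. The other class gave a non-zero mass for each fixed size of the packet. They conjectured that self-similar collapse always starts with zero mass.

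For general fluid collapse, the evidence for a zero-mass threshold is numerical and perturbative \cite{EC,Ma,NC,CP}. Scale invariance of the equations does not settle the question, since massless collisionless matter shows Type I behaviour \cite{AC}. So do fluid stars \cite{NoC}, and charged matter has thresholds at extremal black holes \cite{KU}. The rigorous results for fluids concern special data, leading to trapped surfaces \cite{BL} or to naked singularities \cite{GHJ}, and the instability of the latter under gravitational perturbations \cite{LLZ}. The closest general result we know is for the massless scalar field. Christodoulou \cite{Chr} proved that a non-zero final Bondi mass is the mass of a black hole, and continuity of that mass appears as a hypothesis in \cite{LOY}. We know of no earlier theorem that excludes a mass gap for a fluid.

In this Letter we shall prove such a theorem for every $0<k\le1$, with no ansatz and no smallness assumption. The main step is an estimate, uniform over all solutions, showing that matter can neither linger outside a horizon nor return after it has left. The zero-mass conclusion of \cite{RWS} then holds whether or not the collapse is self-similar. We shall also show that a gap does occur for $k=0$. The estimate is a priori. It applies to any weak solution for as long as that solution exists, and we do not prove existence. The proof uses multipliers of Morawetz type \cite{Mo} and the red-shift effect as exploited by Dafermos and Rodnianski \cite{DR}. The new difficulty is that there is no given horizon, no lower bound on $1-2m/r$, and no information about the centre.

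\section{Solutions Representing Gravitational Collapse of Perfect Fluid}

We use geometrized units and ingoing null coordinates,
\begin{equation}
ds^2=-B^2F\,dv^2+2B\,dv\,dr+r^2d\Omega^2,\qquad F=1-\frac{2m}{r},\qquad B>0 .
\end{equation}
These are available whenever the ingoing light cones $v=\mathrm{const}$ contract, that is, when there is no white hole region. The function $m(v,r)$ is the local mass, and a sphere is \emph{trapped} if $F<0$. Let $L=\partial_v+\frac12BF\partial_r$ be the outgoing null vector and $p_\perp$ the tangential pressure. We describe the matter by
$$
x=2\pi r^2B\,T_{rr},\quad y=\frac{8\pi r^2}{B}T_{\alpha\beta}L^\alpha L^\beta,\quad
q=-4\pi r^2T_{\alpha r}L^\alpha,\quad \Pi=4\pi r^2Bp_\perp .
$$
The Einstein equations and the conservation law $\nabla_\alpha T^\alpha{}_r=0$ give (compare Sec.~2 of \cite{BL})
\begin{gather}
rB_r=2x,\qquad Bm_r=Fx+q,\qquad 2m_v=y-F^2x, \label{ein}\\
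\partial_v\Big(\frac{x}{B}\Big)+\frac12\partial_r(Fx-q)=\frac{\Pi}{r}-\frac{m}{r^2}\,x . \label{eul}
\end{gather}
For a perfect fluid with any radial velocity,
$$
\sqrt{xy}=2\pi r^2B(\rho+p),\qquad q=2\pi r^2B(\rho-p),\qquad \Pi=4\pi r^2Bp .
$$
Hence $k\rho\le p\le\rho$ implies
\begin{equation}
x,y\ge0,\qquad 0\le q\le(1-k)\sqrt{xy},\qquad 2kq\le\Pi\le\sqrt{xy}. \label{H}
\end{equation}
We shall use nothing else about the matter. Vacuum and radial null radiation also satisfy (\ref{H}). By the Cauchy--Schwarz inequality, so does any mixture of these with such fluids.

Let $0<k\le1$ and let $\ell>0$ be a length. We say that a solution belongs to the class $\mathcal C(k,\ell)$ if the following hold.

{\bf (a)} It is defined for $0\le v<V\le\infty$ and $r>r_s(v)$, where $r_s\ge0$ is non-decreasing and right-continuous. If $r_s(v)>0$, the cone $v$ contains a trapped sphere. Thus part of a black hole interior may be missing.

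{\bf (b)} On this domain $m\ge0$ is locally Lipschitz, $B$ is continuous, and $x,y,q,\Pi$ are locally bounded. Eqs.~(\ref{ein}) and (\ref{eul}) hold as distributions, and (\ref{H}) holds almost everywhere.

{\bf (c)} On every cone $B\to1$ and $m\to M$ as $r\to\infty$, where $M\le\ell$ is a constant. On the initial cone,
\begin{equation}
M-m(0,r)\le \ell^2/r,\qquad -\ln B(0,r)\le \ell/r . \label{data}
\end{equation}

Every compact packet with a regular initial cone satisfies (\ref{data}) for some $\ell$. Shocks are allowed, no entropy condition is needed, and nothing is required at $r=0$. The radius of the apparent horizon and the black hole mass are
$$
r_H(v)=\sup\{r:F(v,r)<0\},\qquad M_{BH}=\tfrac12\sup_{v<V}r_H(v),
$$
with $r_H(v)=0$ if the cone has no trapped sphere. So $M_{BH}>0$ exactly when a trapped sphere occurs.

\medskip\noindent{\bf Theorem 1.} {\em Let $\sigma=k/45$. There is a constant $C$, depending only on $k$, such that every solution in $\mathcal C(k,\ell)$ satisfies
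\begin{equation}
\frac{r_H(T)}2\le m(v,r)\le\frac{r_H(T)}2+C\ell\left[\Big(\frac{\ell}{T}\Big)^{\sigma}+\Big(\frac rv\Big)^{k}\right] \label{main}
\end{equation}
whenever $0<T\le v<V$ and $r>r_H(v)$.}
\medskip

The theorem includes the case $r_H\equiv0$, in which it says that the matter disperses at a universal rate.

\section{Matching the Local Mass with the Mass of the Horizon}

In this section we shall prove Theorem 1. By scaling we take $\ell=1$. The letter $C$ denotes constants that depend only on $k$. We put $R=16/k$ and $z_+=\max(z,0)$. The cut-off $\chi(r)$ equals $1$ for $r\le R$ and $0$ for $r\ge R+1$, and is linear in between.

\subsection{Basic Relations}

The first two of Eqs.~(\ref{ein}) define $x$ and $q$ on every cone. They are non-negative there, because $m$ and $B$ are continuous.

\medskip\noindent{\bf Lemma 1.} {\em The function $r_H$ is non-decreasing, and $r_H\le2$. For $r>r_H(v)$, both $m$ and $B$ are non-decreasing in $r$, and
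$$
0\le F\le1,\qquad B\le1,\qquad r_H/2\le m\le M,\qquad Fx/B\le m_r .
$$
For $r\ge R$ we have $F\ge7/8$ and $B\ge1/2$. Moreover,
\begin{equation}
\int_R^\infty\frac{x+q}{B}\,dr\le\frac87,\qquad
M-m(v,r)\le\frac1{r-v/2}\quad\text{if } r>2+\frac v2 . \label{tail}
\end{equation}}

\noindent{\em Proof.} Let $(v_1,r_1)$ be trapped and let $v_2>v_1$. If $r_1\le r_s(v_2)$, then $r_H(v_2)>r_1$ by (a). Otherwise the segment $r=r_1$, $v_1\le v\le v_2$, lies in the domain. Near it $F_v=(F^2x-y)/r\le \mathrm{const}\cdot F^2$, so $F$ stays negative along it. Thus $r_H$ is non-decreasing.

The bounds for $r>r_H$ follow from (\ref{ein}) and (c), since $m=r_H/2$ at $r=r_H$ when $r_H>0$. For $r\ge R\ge16$ we have $F\ge7/8$, hence $(x+q)/B\le\frac87m_r$. This gives the first bound in (\ref{tail}), and also $-\ln B\le\int_R^\infty 2x/(rB)\,dr\le1/7$. Finally, for $r>2$,
$$
2m_v+m_r\ge 2m_v+BFm_r=y+Fq\ge0 .
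$$
So $m(v,r)\ge m(0,r-v/2)$, and (\ref{data}) gives the second bound. $\square$
\medskip

For a bounded Lipschitz weight $f(v,r)\ge0$ supported in $r>r_H(v)$, let $J_f(v)=\int fx/B\,dr\ge0$. Testing (\ref{eul}) with $f$ gives
\begin{equation}
\frac{dJ_f}{dv}=\int\left[f_v\frac xB+\frac12f_r(Fx-q)+f\Big(\frac\Pi r-\frac{m}{r^2}x\Big)\right]dr . \label{J}
\end{equation}
The support of $f$ may extend to infinity. Indeed, by (\ref{tail}) a cut-off on $N<r<2N$ produces an error $O(1/N)$, and the term with $\Pi\ge0$ converges monotonically.

Next, let $G>0$ satisfy $G\ge|F|$. By (\ref{ein}), $2\sqrt{xy}\le Gx+y/G\le2(Gx+m_v/G)$. Therefore
\begin{equation}
q\le(1-k)\Big(Gx+\frac{m_v}{G}\Big). \label{q}
\end{equation}
Where $F>0$ we may take $G=F$, which gives
\begin{equation}
Fx-q\ge kFx+\frac{1-k}{2}\,r\,\partial_v\ln F . \label{flux}
\end{equation}
So the radial momentum flux is positive up to a time derivative.

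\subsection{The Region Outside the Schwarzschild Radius}

Define
$$
W(v)=\int_R^{R+2}(x+y)\,dr,\qquad \mu(v)=\int_{R+1}^{R+2}m\,dr .
$$
Then $|\mu'|\le W$, and $r_H/2\le m(v,r)\le\mu(v)\le m(v,R+2)\le1$ for $r_H<r\le R+1$.

\medskip\noindent{\bf Lemma 2.} {\em $\int_0^VW\,dv\le C$.}

\medskip\noindent{\em Proof.} For $r\ge R$ we have $r|\ln F|\le2m/F<3$. So for almost every such $r$, (\ref{flux}) gives
$$
\int_0^T(Fx-q)\,dv\ge k\int_0^TFx\,dv-2 .
$$
Use (\ref{J}) with $f=(1-R/r)_+$. For $r>R$ we have $\frac12kFf_r\ge7/r^2$ and $fm\le1$, while $\int f_r\,dr=1$. Hence
$$
\frac87\ge J_f(T)-J_f(0)\ge6\int_0^T\!\!\int_R^\infty\frac{x}{r^2}\,dr\,dv-1 .
$$
This bounds the integral of $x$. The integral of $y\le x+2m_v$ is then bounded too, since $0\le m\le1$. $\square$
\medskip

In particular $\mu$ has bounded total variation. We can therefore use a weight that follows the moving radius $2\mu(v)$.

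\medskip\noindent{\bf Lemma 3.} {\em Let $n=3/k$ and $0<\delta\le1$. Then
$$
\int_0^V\!\!\int_{2\mu(v)+2\delta}^{R+2}x\,dr\,dv\le C\delta^{-n}.
$$}

\noindent{\em Proof.} Put $z=(r-2\mu(v)-\delta)_+$ and $f=\chi z^n$. Where $f>0$ we have $r>r_H+\delta$, $m\le\mu$ and $F\ge(z+\delta)/r$. Consequently $x/B\le Cm_r/z$ and $|\ln F|\le C/z$ there. Since $n\ge3$, it follows that
$$
0\le J_f\le C,\qquad \int|f_v|\frac xB\,dr\le C|\mu'|\le CW .
$$
The term of (\ref{J}) containing $\chi'$ is at most $CW$ in absolute value, because $q\le(x+y)/2$, and the term with $\Pi$ is non-negative. To the remaining terms we apply (\ref{flux}), together with $F\ge z/r$, $m/r\le1/2$ and $nk=3$:
$$
\frac n2\chi z^{n-1}(Fx-q)-\chi z^n\frac{m}{r^2}x\ \ge\ \chi z^n\frac xr+w\,\partial_v\ln F,
\qquad w=\frac{n(1-k)}4\chi rz^{n-1}.
$$
Here $w|\ln F|\le Cz^{n-2}\le C$ and $|w_v\ln F|\le C|\mu'|z^{n-3}\le CW$. We integrate (\ref{J}) in $v$, integrate the last term by parts, and use Lemma 2. The result is
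$$
\iint\chi z^n\frac xr\,dr\,dv\le C .
$$
On $2\mu+2\delta\le r\le R$ we have $\chi z^n\ge\delta^n$, and Lemma 2 covers $R\le r\le R+2$. $\square$

\subsection{The Region Inside the Schwarzschild Radius}

Lemma 3 still allows matter to stay just inside $r=2\mu$ for a long time without a trapped sphere forming there. We now exclude this.

\medskip\noindent{\bf Lemma 4.} {\em For $0<T<V$,
\begin{equation}
\int_0^T\Big(\mu(v)-\frac{r_H(T)}2\Big)_+dv\le CT^{1-\sigma}. \label{avg}
\end{equation}}

\noindent{\em Proof.} The claim is trivial for $T\le1$. For $T>1$ set
$$
\epsilon=T^{-\sigma},\qquad\delta=\epsilon^9,\qquad r_0=r_H(T)+\epsilon,\qquad r_1=r_0+\epsilon .
$$
Since $9\sigma(n+2)=(3+2k)/5\le1$, we have $1/T\le\delta^{n+2}$. By Lemma 1 the rectangle $Q=[0,T]\times[r_0,R+2]$ lies in $r>r_H(v)$. Write $\langle h\rangle=T^{-1}\iint_Qh\,dr\,dv$. From (\ref{ein}), $B\le1$ and $0\le m\le1$,
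\begin{equation}
\langle x\rangle\le C,\qquad\langle y\rangle\le\langle Fx\rangle+C/T\le C . \label{crude}
\end{equation}

{\em Step 1: the lapse is small near $r=2\mu$.} Let $I$ be the indicator function of $\{r\ge2\mu(v)+2\delta\}$. Lemma 3 gives $\langle Ix\rangle\le C\delta^2$. Then (\ref{H}), (\ref{crude}) and the Cauchy--Schwarz inequality give $\langle Iq\rangle\le C\delta$. Thus
\begin{equation}
E(v)=\int_{r_0}^{R+2}I\,(x+q)\,dr\qquad\text{satisfies}\qquad\frac1T\int_0^TE\,dv\le C\delta . \label{E}
\end{equation}
Since $B$ is non-decreasing in $r$, for $r_0\le r\le R+1$ we have
\begin{equation}
B(v,r)\,[\mu(v)-m(v,r)]\le\int_r^{R+2}Bm_r\,dr'=\int_r^{R+2}(Fx+q)\,dr' . \label{Bm}
\end{equation}
Put $G=F+\delta$, and write $rF=(r-2\mu)+2(\mu-m)$. In the part of $Q$ where $2\mu+2\delta\le r\le2\mu+3\delta$, we use (\ref{Bm}), $B\le1$ and $r\ge\epsilon$ to obtain
\begin{equation}
BG^{1/2}\le(BG)^{1/2}\le\Big(\frac{4\delta+2E(v)}{\epsilon}\Big)^{1/2}. \label{layer}
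\end{equation}

{\em Step 2: propagation inwards.} In a static star the lapse $BF^{1/2}$ increases outwards. Its regularization $BG^{1/2}$ does so here, up to a time derivative. By (\ref{ein}), and then by (\ref{q}),
\begin{align*}
\partial_r(BG^{1/2})&=\frac1r\Big[2G^{1/2}x-G^{-1/2}(Fx+q)\Big]+\frac{Bm}{r^2}G^{-1/2}\\
&\ge\frac1r\Big[kG^{1/2}x-(1-k)G^{-3/2}m_v\Big].
\end{align*}
Since $\partial_vG^{-1/2}=G^{-3/2}m_v/r$, this reads
\begin{equation}
\frac kr\,G^{1/2}x\le\partial_r(BG^{1/2})+(1-k)\,\partial_vG^{-1/2}. \label{lapse}
\end{equation}
Let $\eta(v,r)$ equal $1$ for $r\le2\mu+2\delta$ and $0$ for $r\ge2\mu+3\delta$, and be linear in $r$ in between. Multiply (\ref{lapse}) by $\eta$ and integrate over $Q$ by parts.

In the first term on the right, the boundary contribution at $r_0$ is non-positive. What remains is bounded, on each cone, by the right side of (\ref{layer}). The second term contributes at most $C\delta^{-1/2}$, because $G\ge\delta$, $\int|\eta_v|\,dr\le2|\mu'|$ and $\int|\mu'|\,dv\le C$. By (\ref{E}) and the Cauchy--Schwarz inequality,
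$$
\langle\eta G^{1/2}x\rangle\le C(\delta/\epsilon)^{1/2}+C\delta^{-1/2}/T\le C\epsilon^4 .
$$
Now $F\le\eta G^{1/2}+I$. Together with (\ref{crude}) and (\ref{H}) this gives
\begin{equation}
\langle Fx\rangle+\langle y\rangle\le C\epsilon^4,\qquad
\langle q\rangle+\langle\Pi\rangle\le2\langle x\rangle^{1/2}\langle y\rangle^{1/2}\le C\epsilon^2 . \label{small}
\end{equation}

{\em Step 3: the red-shift.} We next remove the factor $F$ from the bound on $x$. Use (\ref{J}) with the weight $\phi(r)=\chi(r)\min\{1,(r-r_0)_+/\epsilon\}$, for which $|\phi'|\le1/\epsilon$ and $\phi/r\le1/\epsilon$. We have $J_\phi(T)\ge0$. By (\ref{data}),
$$
J_\phi(0)\le-\tfrac12(R+1)\ln B(0,r_0)\le C/\epsilon .
$$
Since $2m/r^2=(1-F)/r$, Eq.~(\ref{J}) and (\ref{small}) yield
\begin{equation}
\Big\langle\frac{\phi x}{r}\Big\rangle\le\frac{2J_\phi(0)}{T}+\Big\langle|\phi'|(Fx+q)+\frac\phi r(Fx+2\Pi)\Big\rangle\le C\epsilon . \label{red}
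\end{equation}

{\em Step 4: the mass.} We have $B(v,R+2)\ge1/2$ and $0\le\mu-m(v,r_1)\le1$. Also $B(v,R+2)-B(v,r_1)=\int_{r_1}^{R+2}2x/r\,dr$. With (\ref{Bm}) this gives
$$
\frac12\,[\mu(v)-m(v,r_1)]\le\int_{r_1}^{R+2}\Big(Fx+q+\frac{2x}{r}\Big)dr .
$$
The time average of the right side is at most $C\epsilon$. This follows from (\ref{small}), from (\ref{red}) on $[r_1,R]$, and from Lemma 2 on $[R,R+2]$. The sphere $(v,r_1)$ is not trapped, so $m(v,r_1)\le r_1/2=r_H(T)/2+\epsilon$. This proves (\ref{avg}). $\square$

\subsection{The Matter That Has Left}

Lemma 4 controls only a time average, so we must still show that distant matter cannot return. Put
$$
\lambda(v)=R+1+\frac v{16},\qquad f=(1-\chi)\min\{1,(r/\lambda)^k\},\qquad\mathcal M(v)=M-J_f(v).
$$
The quantity $\mathcal M$ is the total mass less a weighted outgoing energy.

\medskip\noindent{\bf Lemma 5.} {\em For $r>r_H(v)$,
\begin{equation}
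m(v,r)\le\mathcal M(v)+(r/\lambda)^k+3\lambda^{-k}. \label{low}
\end{equation}
For almost every $v$,
\begin{equation}
\mathcal M'\le-\frac{k}{32\lambda}(\mathcal M-\mu)_++C\lambda^{-2}+C\lambda^{-k}W . \label{ode}
\end{equation}}

\noindent{\em Proof.} For $r\ge R$ we have $x/B\le m_r/F\le(1+3/r)m_r$ and $f/r\le\lambda^{-k}$. Hence $J_f\le\int fm_r\,dr+3\lambda^{-k}$. The weight $f$ is non-decreasing in $r$ and at most $1$. Splitting the integral at the given $r$ therefore bounds it by $(r/\lambda)^k+M-m(v,r)$. This is (\ref{low}).

For (\ref{ode}) we bound the integrand of (\ref{J}) from below in three zones.

On $R<r<R+1$ it is at least $-C\lambda^{-k}(x+y)$.

On $R+1<r<\lambda$ we have $f_r=kf/r$, $f_v\ge-kf/(16r)$, $m/r\le k/16$ and $f/r\ge1/\lambda$. Using $\Pi\ge2kq$ and Lemma 1, the integrand is at least
$$
\frac fr\left[\Big(-\frac k8+\frac{7k}{16}-\frac k{16}\Big)x+\Big(2k-\frac k2\Big)q\right]\ge\frac{k}{4\lambda}(x+q).
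$$

On $r>\lambda$ it is at least $2kq/r-x/\lambda^2$.

Adding these and using (\ref{tail}), we find
$$
\mathcal M'\le-\frac{k}{8\lambda}S+C\lambda^{-2}+C\lambda^{-k}W,\qquad
S=\int_{R+1}^{\lambda}x\,dr+\int_{R+1}^{16\lambda}q\,dr\ge0 .
$$
On the other hand, $\mu\ge m(v,R+1)$ and $J_f\ge\int_\lambda^\infty x/B\,dr$. By (\ref{ein}) and (\ref{tail}),
$$
\mathcal M-\mu\le\int_{R+1}^\lambda\frac xB\,dr+\int_{R+1}^\infty\frac qB\,dr
\le2S+M-m(v,16\lambda)\le2S+\frac1{8\lambda}.
$$
Thus $S\ge\frac12(\mathcal M-\mu)_+-1/(16\lambda)$, and (\ref{ode}) follows. $\square$

\medskip\noindent{\em Proof of Theorem 1.} The lower bound in (\ref{main}) is contained in Lemma 1. For the upper bound put $h=r_H(T)/2$. Since $(\lambda^{k/2})'=k\lambda^{k/2}/(32\lambda)$, the inequality (\ref{ode}) gives
$$
\frac{d}{dv}\Big[\lambda^{k/2}(\mathcal M-h)\Big]\le C\lambda^{k/2-1}(\mu-h)_++C\lambda^{-3/2}+CW .
$$
The last two terms have bounded integrals, and $\mathcal M(0)\le1$. For $t\le T$ we have $r_H(t)\le2h$, so Lemma 4 gives $\int_0^t(\mu-h)_+dv\le Ct^{1-\sigma}$. As $\sigma<k/2$, an integration by parts yields
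$$
\int_0^T\lambda^{k/2-1}(\mu-h)_+\,dv\le C\lambda(T)^{k/2-\sigma}.
$$
Hence $\mathcal M(T)\le h+C\lambda(T)^{-\sigma}$. For $v\ge T$, (\ref{ode}) and Lemma 2 also give $\mathcal M(v)\le\mathcal M(T)+C\lambda(T)^{-k}$. Inserting these two bounds into (\ref{low}), and using $\lambda(v)\ge v/16$, we obtain (\ref{main}). $\square$

\section{The Mass of Black Holes at the Threshold}

We now restore $\ell$, and consider the cases $k>0$ and $k=0$ separately.

\subsection{Fluids with Pressure}

\noindent{\bf Corollary.} {\em For every solution in $\mathcal C(k,\ell)$ and every $0<T<V$,
\begin{equation}
0\le M_{BH}-\frac{r_H(T)}2\le C\ell\Big(\frac\ell T\Big)^\sigma,\qquad
|M_{BH}-m(T,3\ell)|\le C\ell\Big(\frac\ell T\Big)^\sigma . \label{cor}
\end{equation}
If $V=\infty$, then $m\to M_{BH}$ and $B\to1$ as $v\to\infty$, uniformly on compact subsets of $r>2M_{BH}$.}

\medskip\noindent{\em Proof.} For $T\le\ell$, (\ref{cor}) is trivial. Otherwise take $r=3\ell$ in (\ref{main}) and use $r_H(v)/2\le m(v,3\ell)$. Both $M_{BH}$ and $m(T,3\ell)$ then lie between $r_H(T)/2$ and $r_H(T)/2+C\ell(\ell/T)^\sigma$.

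The limit of $m$ follows from (\ref{main}) with $v=T$. For $r>2M_{BH}$ and large $N$, Lemma 1 gives
$$
0\le-\ln B(v,r)\le\int_r^N\frac{2m_r}{r'F}\,dr'+\frac{3\ell}{N}.
$$
For fixed $N$ the integral tends to zero as $v\to\infty$, since $F$ is bounded below on $[r,N]$ and $m$ tends to a constant. $\square$
\medskip

Thus $M_{BH}$ is the mass of the limiting Schwarzschild spacetime, and the limit is flat if $M_{BH}=0$. By (\ref{cor}), the horizon has reached half its final radius once
$$
T\ge\ell\,(2C\ell/M_{BH})^{45/k}.
$$
The time needed to form a black hole therefore cannot diverge unless its mass tends to zero. This already excludes the lifetime scaling of Type I collapse, with no assumption on how solutions depend on their data.

\medskip\noindent{\bf Theorem 2.} {\em Any two solutions in $\mathcal C(k,\ell)$ that exist beyond the time $T$ satisfy
\begin{equation}
|M_{BH}-\widetilde M_{BH}|\le|m(T,3\ell)-\widetilde m(T,3\ell)|+C\ell(\ell/T)^\sigma . \label{two}
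\end{equation}
Let $P$ label a family of solutions in $\mathcal C(k,\ell)$ with $V=\infty$, and suppose that $m_P(T,3\ell)$ is continuous in $P$ for each fixed $T$. Then $M_{BH}(P)$ is continuous, and the set of $P$ for which a black hole forms is open. At every boundary point $P^*$ of that set the solution has no trapped sphere, and
$$
\lim_{P\to P^*}M_{BH}(P)=0 .
$$}

\noindent{\em Proof.} The inequality (\ref{two}) follows from (\ref{cor}). By (\ref{cor}) also, $M_{BH}(P)$ is the uniform limit of the continuous functions $m_P(T,3\ell)$ as $T\to\infty$, so it is continuous. Hence $\{M_{BH}>0\}$ is open and $M_{BH}$ vanishes on its boundary. $\square$
\medskip

If the family is connected and joins dispersal to a black hole of mass $M_1$, it contains black holes of every mass in $(0,M_1)$. Since $M_{BH}$ includes all later accretion, the mass of the first apparent horizon tends to zero at $P^*$ as well.

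There is no conflict with the non-self-similar solutions of \cite{RWS}. Their thin shells lie outside $\mathcal C(k,\ell)$, and their lower bound is taken at a fixed packet size $r_0$, so that no threshold is crossed. The fluid mass found there is proportional to a positive power of $\sinh2r_0$, and tends to zero with $r_0$.

\subsection{Dust}

The classical bound and unbound dust balls \cite{To,OS} show that $k>0$ cannot be dropped. Take
$$
ds^2=-d\tau^2+a(\tau)^2\Big[\frac{d\xi^2}{1-P\xi^2}+\xi^2d\Omega^2\Big],\qquad0\le\xi\le1,\qquad\dot a^2=\frac{2M}{a}-P,
$$
with $a(0)=4M$, $\dot a(0)>0$ and $|P|$ small. This joins a Schwarzschild exterior of mass $M$ without a shell. Inside the ball $r=a\xi$ and $m=M\xi^3$.

Let $v=0$ be the ingoing cone that meets the surface at $\tau=0$. These solutions satisfy (a)--(c) with $k=0$, $V=\infty$ and a common $\ell$. The function $m_P(v,r)$ depends continuously on $P$.

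If $P\le0$, then $a\ge4M$ for all $\tau\ge0$, so $2m/r\le1/2$ throughout $v\ge0$. If $P>0$, the ball turns round at $a=2M/P$ and then falls through $r=2M$. Therefore
$$
M_{BH}(P)=0\quad(P\le0),\qquad M_{BH}(P)=M\quad(P>0).
$$
The gap is the whole mass. Yet at $P=0$ the interior is the flat Friedmann dust solution, which is continuously self-similar. It is the time reverse of the $k=0$ member of the self-similar class of \cite{RWS}.

\section{Conclusion}

We have proved that, for a spherical fluid with $k\rho\le p\le\rho$ and $k>0$, the final black hole mass is fixed by the local mass at a finite time, up to an error that decays uniformly. For the equations of state $p=k\rho$, $0\le k\le1$, this answers the question raised in \cite{RWS}: {\em in a continuous family of solutions a mass gap is possible if and only if $k=0$}. The deciding property is the lower bound on $p/\rho$, and self-similarity plays no part in the proof.

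We have not proved that weak solutions exist globally, or that they depend continuously on their data. Theorem 1, the bounds (\ref{cor}) and the inequality (\ref{two}) need neither property. They show that a gap could arise only if the evolution already broke down, or became discontinuous, at a finite time. We have also not derived the scaling law for $M_{BH}$ near $P^*$. The number $k/45$ is a decay rate, which we have not optimized, and is unrelated to the critical exponent.

\end{document}
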